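\documentclass[11pt,letterpaper]{amsart}

\makeatletter
\def\subsection{\@startsection{subsection}{2}%
  \z@{.7\linespacing\@plus.7\linespacing}{.2\linespacing}%
  {\centering\normalfont\scshape}}
\makeatother

\usepackage[letterpaper,margin=3.7cm]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Short cycles in unions of Hamilton paths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
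A set of Hamilton paths in $K_n$ is called $G$-creating if the union of any two of them contains a copy of the graph $G$. We show that, for fixed $k\ge 2$, the largest number of Hamilton paths such that the union of any two contains a cycle of length at most $2k$ is $n^{(1-1/k)n}e^{O(n)}$. In particular this bounds the size of every $C_{2k}$-creating set. Earlier methods reach this exponent only with the help of $C_{2k}$-free graphs of nearly extremal density, which we do not need. We also raise the exponent in the lower bound for $C_{2k}$-creating sets from $1/k$ to $1/2$ for odd $k$ and to $1/2-1/(2k-2)$ for even $k$. Finally we show that the largest $C_{2k}$-creating sets of perfect matchings, for every $k$, and the largest $K_{2,3}$-creating sets of Hamilton paths have only exponential size. The upper bounds come from weights on the conjugacy classes of the symmetric group for which all but exponentially many eigenvalues are prescribed.
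\end{abstract}

\maketitle

\thispagestyle{empty}


\section{Introduction and results}

A basic question of zero-error information theory asks how many objects can be chosen so that any two of them differ in a prescribed local way. K\"orner, Messuti, and Simonyi~\cite{KorMesSim2012} raised this question for Hamilton paths. Given a graph $G$, a set of Hamilton paths in the complete graph $K_n$ is \emph{$G$-creating} if the union of any two distinct members contains a copy of $G$. Let $H_n(G)$ be the largest size of such a set. Two paths with the same bipartition have a bipartite union, so $H_n(G)\le 2^n$ whenever $G$ contains an odd cycle. For the triangle the exact value was found by Kov\'acs and Solt\'esz~\cite{KovSol2018}.
\par
Even cycles behave very differently. Following work of Cohen, Fachini, and K\"orner~\cite{CohFacKor2017} and of Solt\'esz~\cite{Sol2020}, it was shown by Harcos and Solt\'esz~\cite{HarSol2020} that $H_n(C_4)=n^{n/2+o(n)}$. For fixed $k\ge 3$, the best published bounds that we know of are
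\begin{equation}
n^{\frac1k n-o(n)}\le H_n(C_{2k})\le n^{(1-\frac{2}{3k})n+o(n)}.   \label{eqn:known}
\end{equation}
The lower bound can be found in~\cite{HarSol2020}. The upper bound is due to Byrne and Tait~\cite{ByrTai2024}, who also obtained the exponents $2/3$, $4/5$, and $4/5$ for $k=3$, $4$, and $5$, respectively.
\par
These upper bounds are proved by counting Hamilton paths in a dense $C_{2k}$-free graph. Such a graph has $O(n^{1+1/k})$ edges~\cite{BonSim1974} and hence at most $n^{n/k}e^{O(n)}$ Hamilton paths, so the exponent $1-1/k$ is the limit of this method. To reach it one would need $C_{2k}$-free graphs with $n^{1+1/k-o(1)}$ edges. As far as we know, these have been constructed only for $k\in\{2,3,5\}$.
\par
In this paper we reach the exponent $1-1/k$ for every $k$ without using such graphs. In fact our argument handles all short cycles at once, and for this problem it gives the correct exponent. Let $H_n(C_{\le\ell})$ be the largest number of Hamilton paths in $K_n$ such that the union of any two contains a cycle of length at most $\ell$.
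\begin{theorem}
\label{thm:short_cycles}
Let $n$ and $k$ be integers satisfying $n>k\ge 2$ and write $m=\ceil{n/k}$. Then
\[
(n-m-1)!\le H_n(C_{\le 2k})\le H_n(C_{\le 2k+1})\le (2k)^{2m}\,\frac{n!}{m!}.
\]
In particular, for fixed $k$, both $H_n(C_{\le 2k})$ and $H_n(C_{\le 2k+1})$ equal $n^{(1-1/k)n}e^{O(n)}$.
\end{theorem}
\par
The theorem remains informative when $k$ grows with $n$. Since $m!\ge (m/e)^m$, it gives $n!/H_n(C_{\le 2k})=n^{(1+o(1))n/k}$ whenever $k=n^{o(1)}$.
\par
For a single even cycle we improve both sides of~\eqref{eqn:known}.
\begin{theorem}
\label{thm:even_cycle}
Let $k\ge 3$ be a fixed integer and let $n>k$. Write $m=\ceil{n/k}$ and
\[
\gamma_k=\begin{cases}
\frac12 & \text{for odd $k$}\\[.5ex]
\frac12-\frac{1}{2k-2} & \text{for even $k$}.
\end{cases}
\]
Then
\[
n^{\gamma_kn-o(n)}\le H_n(C_{2k})\le 12^m\,\frac{n!}{m!}=n^{(1-1/k)n}e^{O(n)}.
\]
\end{theorem}
\par
The exponent in the upper bound is smaller than those in~\cite{ByrTai2024} for $k=4$ and for all $k\ge 6$. The exponent in the lower bound is larger than $1/k$ for all $k\ge 3$ and is never less than $1/3$. Hence $\log H_n(C_{2k})$ is now known up to an absolute constant factor, whereas the gap in~\eqref{eqn:known} is a factor of order $k$. We stress that Theorem~\ref{thm:even_cycle} does not determine the exponent of $H_n(C_{2k})$. We expect the lower bound to be closer to the truth.
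\begin{conjecture}
For each $\varepsilon>0$ and each sufficiently large fixed $k$, we have $H_n(C_{2k})\le n^{(1/2+\varepsilon)n}$ for all sufficiently large $n$.
\end{conjecture}
\par
Byrne and Tait~\cite{ByrTai2024} also studied the complete bipartite graphs $K_{2,3}$ and $K_{2,4}$, for which they proved upper bounds of the form $n^{n/2}e^{O(n)}$. We show that the true growth is exponential.
\begin{theorem}
\label{thm:K23}
For all $n\ge 3$, we have
\[
2^{\floor{n/6}}\le H_n(K_{2,4})\le H_n(K_{2,3})\le 6^n.
\]
\end{theorem}
\par
All of these upper bounds are deduced from results on the symmetric group $S_n$. We call a subset $Y$ of $S_n$ \emph{$k$-creating} if, for all distinct $x,y\in Y$, the permutation $x^{-1}y$ has a cycle of length $k$. We call $Y$ \emph{$[2,k]$-creating} if each such $x^{-1}y$ has a cycle whose length lies between $2$ and $k$.
\par
The $2$-creating sets are known as sets of pairwise \emph{reversing} permutations~\cite{FurKanMonSin2010}. K\"orner conjectured that they have at most exponential size (see~\cite[Conj.~5.1]{HarSol2020}), but for a long time the best bound was $n^{n/2+o(n)}$, due to Cibulka~\cite{Cib2013}. The conjecture was recently proved by Lindzey~\cite{Lin2026}, who showed that $\abs{Y}\le 2^{n-1}$ whenever all quotients of distinct elements of $Y$ have a cycle of even length. This covers $k$-creating sets for even $k$, but says nothing for odd $k$. We prove the analog of K\"orner's conjecture for every $k$ and slightly sharpen the bound for $k=2$.
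\begin{theorem}
\label{thm:permutations}
Let $n\ge 1$ and $k\ge 2$ be integers and let $Y$ be a subset of $S_n$.
\begin{enumerate}[(i)]
\item If $Y$ is $k$-creating, then $\abs{Y}\le\frac{1}{n+1}\binom{2n}{n}$.
\item If $Y$ is $[2,k]$-creating, then $\abs{Y}\le k^{2n}$.
\item If $Y$ is $2$-creating and $n\ge 3$, then $\abs{Y}\le 2^{n-2}$.
\end{enumerate}
Moreover there exist $k$-creating sets of size $2^{\floor{n/k}}$ and $[2,k]$-creating sets of size $(k!)^{\floor{n/k}}$, and the bound in (iii) is attained for $n\in\{3,4,5\}$.
\end{theorem}
\par
It follows that the largest $[2,k]$-creating sets have size $k^{\Theta(n)}$, uniformly for $2\le k\le n$.
\par
There is a corresponding problem for perfect matchings (see~\cite[\S~5]{HarSol2020}). Let $M_{2n}(C_{2k})$ be the largest number of perfect matchings of $K_{2n}$ such that the union of any two contains a cycle of length $2k$. For even $k$ an exponential upper bound follows from~\cite{Lin2026}, while for odd $k$ we know only of superexponential ones. Our last result settles the order of growth for all $k$.
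\begin{theorem}
\label{thm:matchings}
For all integers $n\ge k\ge 2$, we have
\[
2^{\floor{n/k}}\le M_{2n}(C_{2k})\le 8^n.
\]
\end{theorem}
\par
Our method shares the framework of weighted conjugacy classes with the one that Ernst and Schmidt~\cite{ErnSch2023} used for intersecting sets in $\GL(n,q)$, building on Ellis, Friedgut, and Pilpel~\cite{EllFriPil2011}. They attach weights to the conjugacy classes of forbidden quotients, and obtain these weights from a triangular system in such a way that the eigenvalues belonging to certain characters take prescribed values. There the prescribed eigenvalues belong to a few characters of small degree, and the argument ends with the Hoffman bound. Here we prescribe the eigenvalues for all partitions with more than $k$ parts. The remaining eigenvalues need not even be real, so in most cases we replace the Hoffman bound by the rank bound of Haemers~\cite{Hae1979}.
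\par
Section~\ref{sec:Sn} collects the facts that we need about the characters of $S_n$, and Section~\ref{sec:bounds} contains the two eigenvalue bounds. The weights are constructed in Section~\ref{sec:weights}. We prove Theorems~\ref{thm:permutations} and~\ref{thm:matchings} in Section~\ref{sec:proofs_permutations} and Theorems~\ref{thm:short_cycles},~\ref{thm:even_cycle}, and~\ref{thm:K23} in Section~\ref{sec:proofs_paths}. The constructions behind the lower bounds for Hamilton paths are postponed to Section~\ref{sec:constructions}.
\par
We end this introduction with some further attributions. The closest earlier work is~\cite{Lin2026}. Theorem~\ref{thm:permutations}~(iii) gains only a factor of two over the bound proved there, and the result of~\cite{Lin2026} would be enough for Theorem~\ref{thm:K23}. A class function on $S_n$ whose matrix has exponential rank was used in communication complexity by Raz and Spieker~\cite{RazSpi1995}. A weaker exponential bound in Theorem~\ref{thm:permutations}~(i) can also be extracted from Lov\'asz's two-families theorem for subspaces~\cite{Lov1977}. Colouring the vertices of a path by their positions, and fixing equally spaced vertices, are devices taken from the earlier work on $H_n(C_{2k})$ cited above.


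\section{The symmetric groups}
\label{sec:Sn}

The material in this section is standard and can be found in~\cite[Ch.~I]{Mac1995} and~\cite[Lecture~4]{FulHar1991}.

\subsection{Partitions and conjugacy classes}

We write $\lambda\vdash n$ if $\lambda$ is a partition of $n$, and we denote the number of its nonzero parts by $\ell(\lambda)$. The \emph{cycle type} of $x\in S_n$ is the partition of $n$ formed by the lengths of its cycles, fixed points included. Two elements of $S_n$ are conjugate precisely when they have the same cycle type.

\subsection{Character theory of $S_n$}

The irreducible characters $\chi^\lambda$ of $S_n$ are indexed by the partitions of $n$. They are real-valued and form a basis of the space of class functions. The character $\chi^{(n)}$ is trivial, and the degree $d_\lambda=\chi^\lambda(1)$ is the number of standard Young tableaux of shape $\lambda$.
\par
For $z=(z_1,\dots,z_d)\in\CC^d$, let $p_j(z)=z_1^j+\cdots+z_d^j$ and let $s_\lambda(z)$ be the Schur polynomial evaluated at $z$. Recall that $s_\lambda(z)$ is a sum of monomials indexed by the semistandard tableaux of shape $\lambda$ with entries in $\{1,\dots,d\}$. In particular it vanishes for $\ell(\lambda)>d$. We shall use the formula of Frobenius in the following form.
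\begin{lemma}[{\cite[Ch.~I, (7.8)]{Mac1995}}]
\label{lem:frobenius}
Let $z\in\CC^d$ and let $x\in S_n$ have cycle type $(\rho_1,\dots,\rho_r)$. Then
\[
\prod_{i=1}^rp_{\rho_i}(z)=\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)\le d}}s_\lambda(z)\,\chi^\lambda(x).
\]
\end{lemma}
\par
The characters occurring in this formula account for only a small part of the group algebra. Write
\[
D(n,d)=\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)\le d}}d_\lambda^2.
\]
\begin{lemma}
\label{lem:dimension}
We have $D(n,d)\le d^{2n}$ and $D(n,2)=\frac{1}{n+1}\binom{2n}{n}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:frobenius} with $x=1$ and $z=(1,\dots,1)$. Since $s_\lambda(z)\ge 1$ for $\ell(\lambda)\le d$, the degrees $d_\lambda$ with $\ell(\lambda)\le d$ sum to at most $d^n$. This gives the first statement.
\par
The number $D(n,2)$ counts pairs of standard tableaux of the same shape with $n$ boxes and at most two rows. Rotate the second tableau by a half turn, replace each of its entries $i$ by $2n+1-i$, and attach it to the first. This is a bijection onto the standard tableaux of shape $(n,n)$, which are counted by the Catalan number.
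\end{proof}
\par
Let $V$ be the space of vectors in $\CC^n$ with coordinate sum zero, and let $R(x)$ be the linear map by which $x\in S_n$ acts on $V$. The $j$-th exterior power of $V$ affords the character $\chi^{(n-j,1^j)}$ (see~\cite[Exercise~4.6]{FulHar1991}). Therefore
\begin{equation}
\det(I+uR(x))=\sum_{j=0}^{n-1}u^j\,\chi^{(n-j,1^j)}(x)\quad\text{for all $u\in\CC$}.   \label{eqn:hooks}
\end{equation}


\section{The Hoffman bound and the rank bound}
\label{sec:bounds}

We regard a complex class function $w$ on $S_n$ as an assignment of weights to the conjugacy classes. Let $A_w$ be the matrix, with rows and columns indexed by $S_n$, given by
\[
A_w(x,y)=w(x^{-1}y).
\]
These matrices form the Bose--Mesner algebra of the conjugacy class scheme of $S_n$. Its primitive idempotents are the matrices $E_\lambda$ given by
\[
E_\lambda(x,y)=\frac{d_\lambda}{n!}\,\chi^\lambda(x^{-1}y)
\]
(see~\cite[\S~II.7]{BanIto1984}). They are real orthogonal projections satisfying $E_\lambda E_\mu=0$ for $\lambda\ne\mu$ and $\rk(E_\lambda)=d_\lambda^2$. If
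\begin{equation}
w=\sum_{\lambda\vdash n}c_\lambda\,\chi^\lambda,   \label{eqn:expansion}
\end{equation}
then
\begin{equation}
A_w=\sum_{\lambda\vdash n}\frac{n!\,c_\lambda}{d_\lambda}\,E_\lambda.   \label{eqn:spectral}
\end{equation}
\par
The first part of the following proposition is the rank bound~\cite{Hae1979}. The second part is the weighted Hoffman bound, in the form that it takes for a normal Cayley graph (compare~\cite[\S~3]{ErnSch2023}).
\begin{proposition}
\label{pro:bounds}
Let $w$ be a class function on $S_n$ with expansion~\eqref{eqn:expansion} such that $w(1)\ne 0$. Let $Y$ be a nonempty subset of $S_n$ such that $w(x^{-1}y)=0$ for all distinct $x,y\in Y$.
\begin{enumerate}[(i)]
\item We have
\[
\abs{Y}\le\sum_{\lambda:\,c_\lambda\ne 0}d_\lambda^2.
\]
\item If every $c_\lambda$ is real and nonnegative and $c_{(n)}>0$, then $\abs{Y}\le w(1)/c_{(n)}$.
\end{enumerate}
\end{proposition}
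\begin{proof}
The principal submatrix of $A_w$ indexed by $Y$ equals $w(1)I$. Hence $\abs{Y}\le\rk(A_w)$, and (i) follows from~\eqref{eqn:spectral}.
\par
For (ii), let $1_Y$ be the characteristic vector of $Y$. Each $E_\lambda$ is positive semidefinite and every entry of $E_{(n)}$ equals $1/n!$. Therefore~\eqref{eqn:spectral} gives
\[
w(1)\,\abs{Y}=1_Y^TA_w1_Y\ge n!\,c_{(n)}\,1_Y^TE_{(n)}1_Y=c_{(n)}\,\abs{Y}^2.\qedhere
\]
\end{proof}
\par
To prove Theorem~\ref{thm:permutations} we thus need weights that vanish on every class having a cycle of one of the required lengths, but not on the identity. The matrix $A_w-w(1)I$ is then a weighted adjacency matrix of a graph in which $Y$ is independent. We want its eigenvalue to be exactly $-w(1)$, or equivalently $c_\lambda=0$, for as many $\lambda$ as possible.


\section{A triangular system}
\label{sec:weights}

The next proposition shows that we may prescribe the eigenvalues for all partitions with more than $d$ parts and still choose freely the weights of the cycles of length at most $d$.
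\begin{proposition}
\label{pro:interpolation}
Let $d$ be a positive integer and let $a_1,\dots,a_d\in\CC$. Then there are complex numbers $a_{d+1},a_{d+2},\dots$ with the following property. For each $n$, the class function on $S_n$ that takes the value $a_{\rho_1}\cdots a_{\rho_r}$ at cycle type $(\rho_1,\dots,\rho_r)$ is a linear combination of the characters $\chi^\lambda$ with $\ell(\lambda)\le d$.
\end{proposition}
\begin{proof}
Put $e_0=1$ and define $e_1,\dots,e_d$ recursively by
\begin{equation}
j\,e_j=\sum_{i=1}^j(-1)^{i-1}e_{j-i}\,a_i\quad\text{for $1\le j\le d$}.   \label{eqn:newton}
\end{equation}
Let $z=(z_1,\dots,z_d)$ be the list of complex roots, with multiplicities, of
\[
X^d-e_1X^{d-1}+\cdots+(-1)^de_d.
\]
Then $e_j$ is the $j$-th elementary symmetric polynomial in $z$. By Newton's identities,~\eqref{eqn:newton} also holds with $p_i(z)$ in place of $a_i$. As a linear system in $a_1,\dots,a_d$, it is triangular with diagonal entries $\pm1$. Hence $p_j(z)=a_j$ for $1\le j\le d$. Now put $a_j=p_j(z)$ for $j>d$ and apply Lemma~\ref{lem:frobenius}.
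\end{proof}
\par
We can now construct the three weight functions that we need.
\begin{lemma}
\label{lem:weights}
Let $n\ge 1$ and $k\ge 2$ be integers.
\begin{enumerate}[(i)]
\item There is a linear combination $w$ of the characters $\chi^\lambda$ with $\ell(\lambda)\le 2$ such that $w(1)\ne 0$ and $w(x)=0$ whenever $x$ has a cycle of length $k$.
\item There is a linear combination $w$ of the characters $\chi^\lambda$ with $\ell(\lambda)\le k$ such that $w(1)\ne 0$ and $w(x)=0$ whenever $x$ has a cycle whose length lies between $2$ and $k$.
\item For $n\ge 3$, the character
\[
w=\sum_{\substack{0\le j\le n-1\\ \text{$j$ even}}}\chi^{(n-j,1^j)}
\]
satisfies $w(1)=2^{n-2}$ and $w(x)=0$ whenever $x$ has a cycle of length $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $\omega=\exp(\pi\sqrt{-1}/k)$ and $z=(1,\omega)$. Then $p_k(z)=0$, and $p_1(z)\ne 0$ since $k\ge 2$. The class function in Lemma~\ref{lem:frobenius} has the required properties.
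\par
For (ii), apply Proposition~\ref{pro:interpolation} with $d=k$, $a_1=1$, and $a_2=\cdots=a_k=0$.
\par
For (iii), we find from~\eqref{eqn:hooks} that
\[
2w(x)=\det(I+R(x))+\det(I-R(x)).
\]
This gives $w(1)=2^{n-2}$. Suppose that $x$ interchanges two points $a$ and $b$. The difference of the corresponding unit vectors lies in $V$ and is negated by $x$, so the first determinant is zero. Since $n\ge 3$, the permutation $x$ has at least two cycles. Its fixed space in $\CC^n$ therefore has dimension at least two and contains a nonzero vector of $V$. Hence the second determinant is zero as well.
\end{proof}


\section{Proof of Theorems~\ref{thm:permutations} and~\ref{thm:matchings}}
\label{sec:proofs_permutations}

\begin{proof}[Proof of Theorem~\ref{thm:permutations}]
We may assume that $Y$ is nonempty. Applying Proposition~\ref{pro:bounds}~(i) to the functions in parts (i) and (ii) of Lemma~\ref{lem:weights} gives $\abs{Y}\le D(n,2)$ and $\abs{Y}\le D(n,k)$, respectively. The first two bounds now follow from Lemma~\ref{lem:dimension}. The function in Lemma~\ref{lem:weights}~(iii) is a character containing the trivial character once, so the third bound follows from Proposition~\ref{pro:bounds}~(ii).
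\par
It remains to give the examples. Let $r=\floor{n/k}$ and let $c_1,\dots,c_r$ be disjoint cycles of length $k$. The $2^r$ products $c_1^{\varepsilon_1}\cdots c_r^{\varepsilon_r}$ with $\varepsilon_i\in\{0,1\}$ form a $k$-creating set. The direct product of the symmetric groups on the supports of $c_1,\dots,c_r$ is a $[2,k]$-creating set of size $(k!)^r$.
\par
Let $K$ be the group consisting of the identity and the three double transpositions on $\{1,2,3,4\}$. The sets $\{1,(1\,2)\}$ and $K$ attain the bound in (iii) for $n=3$ and $n=4$. For $n=5$, take $K\cup(4\,5)K$. The quotient of two distinct elements in the same coset is a double transposition. The quotient of two elements in different cosets is conjugate to $(4\,5)v$ for some $v\in K$. This is a transposition for $v=1$ and has cycle type $(3,2)$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matchings}]
Let $U$ be a set of $n$ vertices of $K_{2n}$. Say that a perfect matching \emph{crosses} $U$ if each of its edges has exactly one end in $U$. After numbering the vertices in $U$ and those outside $U$, the matchings crossing $U$ become the elements of $S_n$. The union of two of them, $x$ and $y$, contains a cycle of length $2k$ if and only if $x^{-1}y$ has a cycle of length $k$. The lower bound therefore follows from Theorem~\ref{thm:permutations}.
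\par
Now let $Y$ be a set of perfect matchings such that the union of any two contains a cycle of length $2k$. Each member of $Y$ crosses $2^n$ of the $\binom{2n}{n}$ sets $U$. By Theorem~\ref{thm:permutations}~(i), each $U$ is crossed by at most $4^n$ members of $Y$. Hence $2^n\abs{Y}\le\binom{2n}{n}4^n\le 16^n$.
\end{proof}


\section{Proof of Theorems~\ref{thm:short_cycles},~\ref{thm:even_cycle}, and~\ref{thm:K23}}
\label{sec:proofs_paths}

Throughout this section we fix a direction on each Hamilton path and view it as a sequence $(v_1,\dots,v_n)$. We say that $v_i$ has \emph{position} $i$ and speak of predecessors and successors in the obvious way.
\par
Let $n>k\ge 2$ and $m=\ceil{n/k}$. Cut a path $P$ into consecutive subsequences $B_1,\dots,B_m$, called \emph{blocks}, where $B_1,\dots,B_{m-1}$ have $k$ vertices each and $B_m$ consists of the remaining vertices. The \emph{type} of $P$ consists of the block $B_m$ and the three sets
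\[
\{B_j: 1\le j<m,\ j\equiv i\ (\mathrm{mod}\ 3)\}\quad\text{for $i\in\{0,1,2\}$}.
\]
Thus the type records each block as a sequence, but forgets the order of the blocks within each residue class.
\begin{lemma}
\label{lem:number_of_types}
There are at most $m\,3^{m-1}\,n!/m!$ types.
\end{lemma}
\begin{proof}
Let $m_0,m_1,m_2$ be the sizes of the three sets, so that $m_0+m_1+m_2=m-1$. Each type is shared by exactly $m_0!\,m_1!\,m_2!$ of the $n!$ sequences. By the multinomial theorem this number is at least $(m-1)!/3^{m-1}$.
\end{proof}
\par
Let $\sigma_P$ be the permutation of the blocks of $P$ that sends $B_j$ to $B_{j+1}$ for $j<m$ and sends $B_m$ to $B_1$. Paths of the same type have the same blocks, so their permutations lie in the same copy of $S_m$. The key point is that these permutations detect every short cycle.
\begin{lemma}
\label{lem:reduction}
Let $P$ and $Q$ be Hamilton paths of the same type whose union contains a cycle of length $\ell\le 2k+1$. Then $\ell$ is even and $\sigma_Q^{-1}\sigma_P$ has a cycle of length $\ell/2$.
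\end{lemma}
\begin{proof}
Since $P$ and $Q$ have the same type, the positions of a vertex $v$ in $P$ and in $Q$ agree modulo $3k$. Let $h(v)\in\ZZ/3k\ZZ$ be their common residue. Each edge of $P\cup Q$ can be written as $uv$ with $h(v)=h(u)+1$, and then $v$ is the successor of $u$ in each of the two paths that contains this edge.
\par
Let $C$ be a cycle of length $\ell$ in $P\cup Q$. As we go once around $C$, the value of $h$ changes by $+1$ or $-1$ at each step. The sum of these changes is divisible by $3k$ and has absolute value at most $2k+1<3k$, so it is zero. We can therefore assign to each vertex $v$ of $C$ an integer $a(v)$, congruent to $h(v)$ modulo $3k$, such that $a$ changes by exactly one along each edge of $C$. Let $a_{\max}$ and $a_{\min}$ be the largest and the smallest value of $a$.
\par
If $a(v)=a_{\max}$, then the two neighbours of $v$ on $C$ are predecessors of $v$, one in $P$ and the other in $Q$. A vertex that is not the first vertex of its block has the same predecessor in both paths. Hence $v$ is the first vertex of a block, and $a_{\max}\equiv 1\pmod k$. Likewise, if $a(v)=a_{\min}$, then $v$ has different successors in $P$ and $Q$. Hence $v$ is the last vertex of a block other than $B_m$, and $a_{\min}\equiv 0\pmod k$.
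\par
The difference $a_{\max}-a_{\min}$ is thus positive and congruent to $1$ modulo $k$. It is also at most $\ell/2<k+1$, and so equals $1$. This means that the vertices of $C$ are alternately last vertices and first vertices of blocks, and that the edges of $C$ belong alternately to $P$ and to $Q$. In particular $\ell=2j$ for some $j$. The last vertices on $C$ belong to $j$ distinct blocks. Listing these as $D_1,\dots,D_j$ in the appropriate direction around $C$, we have
\[
\sigma_P(D_i)=\sigma_Q(D_{i+1})\quad\text{for each $i$},
\]
where the indices are read modulo $j$. Hence $(D_1\,D_2\,\cdots\,D_j)$ is a cycle of $\sigma_Q^{-1}\sigma_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short_cycles}]
The first inequality is Lemma~\ref{lem:construction_short} below and the second is trivial. For the third, let $Y$ be a set of Hamilton paths such that the union of any two contains a cycle of length at most $2k+1$. Consider the members of $Y$ of one given type. By Lemma~\ref{lem:reduction}, their permutations are distinct and form a $[2,k]$-creating subset of $S_m$. Theorem~\ref{thm:permutations}~(ii) shows that there are at most $k^{2m}$ of them. Since $m\,3^{m-1}\le(3+1)^m$, Lemma~\ref{lem:number_of_types} gives
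\[
\abs{Y}\le 4^m\,k^{2m}\,\frac{n!}{m!}.
\]
The last assertion follows from Stirling's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even_cycle}]
The lower bound follows from Lemmas~\ref{lem:construction_all} and~\ref{lem:construction_odd} below. Let $Y$ be a $C_{2k}$-creating set of Hamilton paths. By Lemma~\ref{lem:reduction}, the members of $Y$ of one given type have distinct permutations, and these form a $k$-creating subset of $S_m$. From Theorem~\ref{thm:permutations}~(i) and Lemma~\ref{lem:number_of_types} we obtain
\[
\abs{Y}\le m\,3^{m-1}\,\frac{n!}{m!}\cdot\frac{1}{m+1}\binom{2m}{m}\le 12^m\,\frac{n!}{m!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K23}]
The first inequality is Lemma~\ref{lem:construction_K24} below, and the second holds because $K_{2,4}$ contains $K_{2,3}$. For the third, let $Y$ be a $K_{2,3}$-creating set. Each path colours the vertices by their positions modulo $3$, and at most $3^n$ colourings arise. For a path $P$, let $\tau_P\in S_n$ send each vertex to its successor and the last vertex to the first. We claim that $\tau_Q^{-1}\tau_P$ has a cycle of length $2$ whenever $P$ and $Q$ are distinct members of $Y$ with the same colouring. Theorem~\ref{thm:permutations}~(iii) then gives $\abs{Y}\le 3^n2^{n-2}$.
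\par
In $P\cup Q$, adjacent vertices have different colours. The neighbours of a vertex of colour $i$ are its successors, which have colour $i+1$, and its predecessors, which have colour $i-1$. So no vertex has three neighbours of the same colour.
\par
Let $a$ and $b$ be two vertices with three common neighbours. If $a$ and $b$ had different colours, then all three common neighbours would have the third colour, which is impossible. Hence $a$ and $b$ have the same colour $i$, and two common neighbours $c$ and $d$ share one of the other two colours. Interchanging the pairs $\{a,b\}$ and $\{c,d\}$ if necessary, we may assume that $c$ and $d$ are successors of both $a$ and $b$. We may also assume that $\tau_P(a)=c$ and $\tau_Q(a)=d$. Since $\tau_P$ is injective, we then have $\tau_P(b)=d$ and $\tau_Q(b)=c$. Thus $\tau_Q^{-1}\tau_P$ interchanges $a$ and $b$, as claimed.
\end{proof}


\section{Constructions}
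\label{sec:constructions}

This section supplies the lower bounds quoted in Section~\ref{sec:proofs_paths}. In each construction we show that two different choices of the parameters give paths whose union contains a cycle, so that the paths are in particular distinct. We begin with two simple examples.
\begin{lemma}
\label{lem:construction_short}
Let $n>k\ge 2$ and $m=\ceil{n/k}$. Then $H_n(C_{\le 2k})\ge(n-m-1)!$.
\end{lemma}
\begin{proof}
Fix the vertex in position $n$ and the vertices in all positions congruent to $1$ modulo $k$. At most $m+1$ vertices are fixed in this way. Arrange the other vertices arbitrarily. Two different arrangements differ between some two consecutive fixed vertices. These two vertices are then joined by two distinct paths with at most $k$ edges each, and the union of these paths contains a cycle of length at most $2k$.
\end{proof}

\begin{lemma}
\label{lem:construction_K24}
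We have $H_n(K_{2,4})\ge 2^{\floor{n/6}}$.
\end{lemma}
\begin{proof}
Take $\floor{n/6}$ disjoint segments of the form $(a,u,b,c,v,d)$ in a fixed Hamilton path, and decide for each segment whether or not to interchange $u$ and $v$. If two paths make different decisions on some segment, then in their union both $u$ and $v$ are adjacent to all of $a,b,c,d$.
\end{proof}
\par
The two constructions for $C_{2k}$ use a common framework. Let $L$ be a positive integer and put $N=\floor{n/L}$. Label $LN$ of the vertices by the pairs $(i,s)$ with $1\le i\le L$ and $1\le s\le N$. Each tuple $g=(g_1,\dots,g_L)$ of elements of $S_N$ defines a Hamilton path as follows. For $1\le s\le N$, its $s$-th \emph{strand} is the sequence
\[
(1,g_1(s)),\,(2,g_2(s)),\,\dots,\,(L,g_L(s)).
\]
The path runs through the strands in order and then through the unlabelled vertices in a fixed order.
\par
Given two tuples $g$ and $g'$ with paths $P$ and $Q$, write $[i,s]$ for the vertex $(i,g_i(s))$ and put $f_i=g_i^{-1}g'_i$. Then, for all $s$ and all $i<L$,
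\begin{equation}
\begin{split}
&\text{$P$ joins $[i,s]$ to $[i+1,s]$},\\
&\text{$Q$ joins $[i,f_i(s)]$ to $[i+1,f_{i+1}(s)]$}.
\end{split}
\label{eqn:edges}
\end{equation}
The idea is to use each free permutation twice, so that a single difference between $g$ and $g'$ links the same two strands of $P$ in two places.
\begin{lemma}
\label{lem:construction_all}
For each fixed $k\ge 3$, we have
\[
H_n(C_{2k})\ge n^{(\frac12-\frac{1}{2k-2})n}\,e^{-O(n)}.
\]
\end{lemma}
\begin{proof}
Put $d=k-1$ and $L=2d$. Consider the tuples $g$ satisfying $g_1=1$ and $g_{i+d}=g_i$ for $1\le i\le d$. Their number is
\[
(N!)^{d-1}=n^{\frac{d-1}{2d}n}\,e^{-O(n)},
\]
so it is enough to show that their paths form a $C_{2k}$-creating set.
\par
Let $g$ and $g'$ be two different such tuples and let $i$ be the least index with $f_i\ne 1$. Then $2\le i\le d$. Choose $s$ such that $t=f_i(s)$ is different from $s$. We have $f_{i-1}=f_{i-1+d}=1$ and $f_{i+d}(s)=t$. By~\eqref{eqn:edges}, the path $Q$ joins $[i-1,s]$ to $[i,t]$ and joins $[i-1+d,s]$ to $[i+d,t]$. The path $P$ contains the two disjoint subpaths
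\[
[i-1,s],\dots,[i-1+d,s]\quad\text{and}\quad[i,t],\dots,[i+d,t],
\]
each with $d$ edges. Together these form a cycle of length $2d+2=2k$.
\end{proof}
\par
For odd $k$, the loss of $1/(2k-2)$ in the exponent can be avoided by interleaving first and second occurrences.
\begin{lemma}
\label{lem:construction_odd}
For each fixed odd $k\ge 3$, we have $H_n(C_{2k})\ge n^{n/2-o(n)}$.
\end{lemma}
\begin{proof}
Put $T=\ceil{\log n}$ and $L=2T+k$. Consider the tuples $g$ in which $g_2,g_4,\dots,g_{2T}$ are arbitrary,
\[
g_{2j+k}=g_{2j}\quad\text{for $1\le j\le T$},
\]
and all other entries are the identity. These conditions are consistent because $k$ is odd. There are $(N!)^T$ such tuples. Since $TN=(1/2-o(1))n$ and $\log N=(1-o(1))\log n$, this number is $n^{n/2-o(n)}$.
\par
Let $g$ and $g'$ be two different such tuples. Let $p$ be the least even index with $f_p\ne 1$, so that $2\le p\le 2T$, and put $q=p+k$. An odd index $i<q$ either satisfies $i\le k$ or has the form $i=2j+k$ with $2\le 2j<p$. In both cases $f_i=1$. In particular this applies to the indices $p-1$, $p+1$, and $q-2$.
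\par
Choose $s$ such that $t=f_p(s)$ is different from $s$, and put $u=f_{q-1}(s)$. Since $f_q=f_p$, we find from~\eqref{eqn:edges} that $Q$ contains the two subpaths
\[
[p-1,s],\,[p,t],\,[p+1,s]\quad\text{and}\quad[q-2,s],\,[q-1,u],\,[q,t].
\]
If $u=t$, then
\[
[p,t],\,[p+1,t],\,\dots,\,[q-1,t],\ [q-2,s],\,[q-3,s],\,\dots,\,[p-1,s]
\]
is a cycle in $P\cup Q$ with $k+k$ vertices. If $u\ne t$, then
\[
[p,t],\,[p+1,t],\,\dots,\,[q,t],\ [q-1,u],\ [q-2,s],\,\dots,\,[p+1,s]
\]
is a cycle in $P\cup Q$ with $(k+1)+1+(k-2)$ vertices. Here $[q-1,u]$ differs from the vertices listed before it because $u\ne t$, and from those listed after it because their first coordinates are at most $q-2$. In both cases the cycle has length $2k$.
\end{proof}


\begin{thebibliography}{10}

\bibitem{BanIto1984}
E.~Bannai and T.~Ito, \emph{Algebraic combinatorics {I}: Association schemes},
  Benjamin/Cummings, Menlo Park, CA, 1984.

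\bibitem{BonSim1974}
J.~A. Bondy and M.~Simonovits, \emph{Cycles of even length in graphs}, J.
  Combin. Theory Ser. B \textbf{16} (1974), 97--105.

\bibitem{ByrTai2024}
J.~Byrne and M.~Tait, \emph{Improved upper bounds on even-cycle creating
  {H}amilton paths}, arXiv:2304.02164.

\bibitem{Cib2013}
J.~Cibulka, \emph{Maximum size of reverse-free sets of permutations}, SIAM J.
  Discrete Math. \textbf{27} (2013), 232--239.

\bibitem{CohFacKor2017}
G.~Cohen, E.~Fachini, and J.~K\"orner, \emph{Path separation by short cycles},
  J. Graph Theory \textbf{85} (2017), 107--114.

\bibitem{EllFriPil2011}
D.~Ellis, E.~Friedgut, and H.~Pilpel, \emph{Intersecting families of
  permutations}, J. Amer. Math. Soc. \textbf{24} (2011), 649--682.

\bibitem{ErnSch2023}
A.~Ernst and K.-U. Schmidt, \emph{Intersection theorems for finite general
  linear groups}, Math. Proc. Cambridge Philos. Soc. \textbf{175} (2023),
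  129--160.

\bibitem{FulHar1991}
W.~Fulton and J.~Harris, \emph{Representation theory: A first course}, Graduate
  Texts in Mathematics, vol. 129, Springer, New York, 1991.

\bibitem{FurKanMonSin2010}
Z.~F\"uredi, I.~Kantor, A.~Monti, and B.~Sinaimeri, \emph{On reverse-free codes
  and permutations}, SIAM J. Discrete Math. \textbf{24} (2010), 964--978.

\bibitem{Hae1979}
W.~Haemers, \emph{On some problems of {L}ov\'asz concerning the {S}hannon
  capacity of a graph}, IEEE Trans. Inform. Theory \textbf{25} (1979),
  231--232.

\bibitem{HarSol2020}
G.~Harcos and D.~Solt\'esz, \emph{New bounds on even cycle creating
  {H}amiltonian paths using expander graphs}, Combinatorica \textbf{40} (2020),
  435--454.

\bibitem{KorMesSim2012}
J.~K\"orner, S.~Messuti, and G.~Simonyi, \emph{Families of graph-different
  {H}amilton paths}, SIAM J. Discrete Math. \textbf{26} (2012), 321--329.

\bibitem{KovSol2018}
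I.~Kov\'acs and D.~Solt\'esz, \emph{Triangle-different {H}amiltonian paths}, J.
  Combin. Theory Ser. B \textbf{129} (2018), 1--17.

\bibitem{Lin2026}
N.~Lindzey, \emph{An eventown result for permutations}, 2026, arXiv:2601.12613.

\bibitem{Lov1977}
L.~Lov\'asz, \emph{Flats in matroids and geometric graphs}, Combinatorial
  surveys (Proc. Sixth British Combinatorial Conf.), Academic Press, London,
  1977, pp.~45--86.

\bibitem{Mac1995}
I.~G. Macdonald, \emph{Symmetric functions and {H}all polynomials}, 2nd ed.,
  Oxford University Press, New York, 1995.

\bibitem{RazSpi1995}
R.~Raz and B.~Spieker, \emph{On the ``log rank''-conjecture in communication
  complexity}, Combinatorica \textbf{15} (1995), 567--588.

\bibitem{Sol2020}
D.~Solt\'esz, \emph{Even cycle creating paths}, J. Graph Theory \textbf{93}
  (2020), 350--362.

\end{thebibliography}

\end{document}
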